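\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Dc}{\mathbb D}
\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Vv}{\mathcal V}
\newcommand{\Hh}{\mathcal H}
\newcommand{\T}{\mathsf T}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\AS}{AS}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
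\newcommand{\Og}{\mathrm O}
\newcommand{\Ug}{\mathrm U}

\begin{document}

\title[Intertwining distributions for arbitrary dual pairs]{Asymptotic limits of intertwining distributions\\ and wave front sets for arbitrary real dual pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(G,G')$ be any irreducible real reductive dual pair in $\Sp(W)$, and let $f$ be the intertwining distribution of a representation $\Pi\otimes\Pi'$ in Howe's correspondence. We prove that the dilations of $f$ have a complete, non-zero asymptotic expansion in $\Ss'(W)$, in integer powers of $t$ and $\log t$, with coefficients supported in the nilpotent cone. If $\Pi$ and $\Pi'$ are unitary, the leading coefficient is a positive combination of nilpotent orbital integrals. This removes the compactness assumption from a theorem of McKee, Pasquale and Przebinda. Examples show that neither the logarithm nor the unitarity can be omitted. We also prove that the wave front sets of $\Pi$ and $\Pi'$ are always the images of one closed cone in $W$ under the two moment maps. In the unitary case this cone is the union of the supports of the coefficients.
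\end{abstract}

\maketitle
\tableofcontents

\section{\textbf{Introduction}}

Let $(G,G')$ be an irreducible real reductive dual pair. Neither member is assumed to be compact. In order to treat both types of pairs at once, let $\Dc$ be either $\R$, $\C$ or $\mathbb H$ with an involution (type I), or the product of one of these algebras with its opposite, the involution exchanging the factors (type II). Then $G$ and $G'$ are the isometry groups of a hermitian $\Dc$-module $V$ and of a skew-hermitian $\Dc$-module $V'$. The group $S=G\times G'$, with Lie algebra $\s=\g\oplus\g'$, acts on the symplectic space
\[
W=\Hom_\Dc(V,V')\,,\qquad \langle w',w\rangle=\tr(w^*w')\,.
\]
Here $w^*$ is the adjoint of $w$ and the trace is taken over $\R$. We write $\dim W=2n$.

Let $\omega$ be the Weil representation of $\wt\Sp(W)$ on $\Ss=\Ss(\R^n)$, and let $\Op$ be the Weyl quantization, which identifies $\Ss'(W)$ with $\Hom(\Ss,\Ss')$. We normalize the moment maps $\tau:W\to\g^*$ and $\tau':W\to\g'^*$ by
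\[
\omega(X)=\Op\big(i\tau(\cdot)(X)\big)\,,\qquad \omega(X')=\Op\big(i\tau'(\cdot)(X')\big)\qquad(X\in\g,\ X'\in\g')\,.
\]
Via the trace forms they are non-zero real multiples of $w\mapsto w^*w$ and $w\mapsto ww^*$. An element $w$ of $W$ or $W_\C$ is called nilpotent if $w^*w$ is nilpotent. These elements form the cones $\Nn\subseteq W$ and $\Nn_\C\subseteq W_\C$. The following lemma is deduced from the known classification of orbits in Appendix \ref{app:orbits}.

\begin{lemma}\label{orbits}
The cone $\Nn_\C$ is a finite union of $S_\C$-orbits. For every $w\in\Nn_\C$ there is $H\in\s_\C$ such that $Hw=w$ and all eigenvalues of $H$ on $W_\C$ are integers. The cone $\Nn$ is a finite union of $S$-orbits, each of which is locally closed and stable under positive dilations.
\end{lemma}

A \emph{nilpotent orbital integral} $\mu_\Oo$ is a non-zero invariant positive measure on an $S$-orbit $\Oo\subseteq\Nn$ which is finite on the compact subsets of $W$. Not every orbit carries one. For $t>0$ let $M_t(w)=tw$. A distribution $u$ is homogeneous of degree $\deg u$ if $M_t^*u=t^{\deg u}u$. A family $F_t\in\Ss'(W)$ is $O(t^r)$ if $|F_t(\phi)|\le t^r\nu(\phi)$ for $0<t\le1$ and some continuous seminorm $\nu$. Asymptotic expansions are understood in this sense.

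Let $\Pi\otimes\Pi'$ be an irreducible admissible representation of $\wt G\times\wt G'$ in Howe's correspondence \cite{Howe89}, and let $\Vv$ be its space of smooth vectors. There are continuous intertwining maps
\[
\Ss\overset{\lambda}{\longrightarrow}\Vv\overset{\iota}{\longrightarrow}\Ss'\,,
\]
with $\lambda$ surjective and $\iota$ injective, and $P=\iota\lambda$ is unique up to a scalar; see \cite{P93} and \cite[\S2]{MPP15}. (The surjectivity is part of the Casselman--Wallach theorem \cite[Chapter 11]{Wallach}.) The \emph{intertwining distribution} is the non-zero $S$-invariant distribution $f\in\Ss'(W)$ with $\Op(f)=P$.\footnote{The distribution $f_{\Pi\otimes\Pi'}$ of \cite{P93}, which for $G$ compact is a multiple of the distribution $T(\check\Theta_\Pi)$ of \cite{MPP}, is the symplectic Fourier transform of $f$. Since $-1$ is central in $G$, composing $P$ with the parity operator multiplies it by $\pm1$. Hence $f=\pm2^nM_2^*f_{\Pi\otimes\Pi'}$, and our statements hold for $f_{\Pi\otimes\Pi'}$ up to a constant factor.}
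If $\Pi$ and $\Pi'$ are unitary, we take $P=\lambda^*\lambda$. If $G$ is compact, we take $P$ to be the orthogonal projection onto the $\Pi$-isotypic component.

Our main result is the following theorem.

\begin{thm}\label{main}
Let $(G,G')$ be any irreducible dual pair and $\Pi\otimes\Pi'$ any representation in Howe's correspondence.
\begin{enumerate}
\item[(a)] There is an asymptotic expansion in $\Ss'(W)$,
\begin{equation}\label{expansion}
M_{t^{-1}}^*f\sim\sum_{j\in\mathbb Z,\ j\ge j_0}\ \sum_{l=0}^{k_j}t^j|\log t|^l\,u_{j,l}\qquad(t\to0+)\,,
\end{equation}
whose coefficients are $S$-invariant, supported in $\Nn$ and not all zero. The leading coefficient $u\ne0$ is homogeneous, and for some integer $k\ge0$,
\begin{equation}\label{limit}
t^{\deg u}|\log t|^{-k}M_{t^{-1}}^*f\underset{t\to0+}{\longrightarrow}u\qquad\text{in }\Ss'(W)\,.
\end{equation}
\item[(b)] If $\Pi$ and $\Pi'$ are unitary, then $u=\sum_\Oo c_\Oo\mu_\Oo$ is a non-empty finite sum of nilpotent orbital integrals of degree $\deg u$, with all $c_\Oo>0$.
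\item[(c)] Let $(G,G')$ be $(\Og_d,\Sp_{2e}(\R))$, $(\Ug_d,\Ug_{p,q})$ or $(\Sp_d,\Og^*_{2e})$, and let $\Oo_m$ be the dense orbit in $\tau^{-1}(0)$. Then $k=0$ and $u=r_\Pi\,\mu_{\Oo_m}$, where the normalization of $\mu_{\Oo_m}$ does not depend on $\Pi$. The integer $r_\Pi\ge1$ is the rank of the $\Pi$-isotypic component of the polynomial Fock space $\mathcal P$ as a module over $\mathcal P^G$.
\end{enumerate}
\end{thm}

\begin{remark}
Barbasch and Vogan \cite{BV} showed that an irreducible character has an asymptotic expansion at the identity. It contains no logarithms, and the Fourier transform of its leading term is a combination of nilpotent orbital integrals, whether or not the representation is unitary. One might expect the same of every intertwining distribution. Parts (a) and (b) of the next proposition show that this is false on both counts.
\end{remark}

\begin{proposition}\label{sharp}
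Let $u$ and $k$ be as in \eqref{limit}.
\begin{enumerate}
\item[(a)] For $(\GL_1(\R),\GL_1(\R))$ there are unitary characters $\Pi$, $\Pi'$ with $k\ge1$.
\item[(b)] For $(\Og_{4,2},\Sp_2(\R))$ there are a unitary character $\Pi$ and a two-dimensional $\Pi'$ for which $u$ is not a measure.
\item[(c)] For $(\GL_2(\R),\GL_2(\R))$ we have $\tau(\supp u)=\{0\}$ whenever $\Pi$ and $\Pi'$ are unitary.
\end{enumerate}
\end{proposition}

For the pairs in Theorem \ref{main}(c), the limit \eqref{limit}, with $k=0$ and $u$ a non-zero multiple of $\mu_{\Oo_m}$, is the main theorem of McKee, Pasquale and Przebinda \cite{MPP}. Their proof rests on the explicit formulas for $f$ in \cite{MPP21}. The associated cycles in that setting are studied in \cite{NOTYK}. Earlier, Przebinda \cite[Theorem 6.12]{P93} had obtained a limit which allows $G$ to be noncompact, but which holds on an open dense subset of $W$ only. We use no formula for $f$, only the differential equations it satisfies. When both groups are noncompact, our method does not give a general formula for $k$ or for the numbers $c_\Oo$.

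Let $\WF(\Pi)\subseteq\g^*$ be the wave front set of the character of $\Pi$ at the identity, with $0$ included. Let $\AS(f)$ be the union of the supports of all the $u_{j,l}$. By Lemma \ref{orbits}, it is a closed cone.

\begin{thm}\label{wavefront}
For any irreducible dual pair and any $\Pi\otimes\Pi'$ in Howe's correspondence, there is a closed $S$-invariant cone $\Sigma$, with $\AS(f)\subseteq\Sigma\subseteq\Nn$, such that
\[
\WF(\Pi)=\tau(\Sigma)\qquad\text{and}\qquad\WF(\Pi')=\tau'(\Sigma)\,.
\]
If $\Pi$ and $\Pi'$ are unitary, one may take $\Sigma=\AS(f)$.
\end{thm}

\begin{corollary}\label{inclusion}
In all cases, $\WF(\Pi')\subseteq\tau'(\tau^{-1}(\WF(\Pi)))$.
\end{corollary}

For the pairs in Theorem \ref{main}(c) we get $\Sigma=\tau^{-1}(0)$, which recovers the formula $\WF(\Pi')=\tau'(\tau^{-1}(0))$ of \cite{P93,MPP}. In general $\Sigma$ cannot be replaced by $\supp u$, by Proposition \ref{sharp}(c). In the stable range, for a unitary representation of the smaller member, Przebinda \cite[Theorem 2]{P18} proved that the inclusion of Corollary \ref{inclusion} is an equality. Loke and Ma \cite[Theorem B]{LM} proved an analogous inclusion for associated varieties without the stable range assumption. It involves different moment maps, which outside the stable range are not matched with $\tau$ and $\tau'$ by the Kostant--Sekiguchi correspondence \cite{DKP}.

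Theorem \ref{main} is proved in sections \ref{sec:cone}--\ref{sec:proof}, Theorem \ref{wavefront} in section \ref{sec:wf}, and Proposition \ref{sharp} in section \ref{sec:examples}.

\section{\textbf{The nilpotent cone in the symplectic space}}\label{sec:cone}

We regard $V$ and $V'$ as real vector spaces and replace their forms by the real traces. In suitably normalized standard bases, these real forms have orthogonal matrices $F=F^\T$ and $F'=-F'^\T$, and the transpose of a $\Dc$-linear map is $\Dc$-linear. Then $w^*=F^{-1}w^\T F'$. The map $Jw=(w^*)^\T$ is a positive compatible complex structure on $W$, with scalar product
\[
B(w',w)=\langle Jw',w\rangle=\tr(w^\T w')\,,\qquad |w|^2=B(w,w)\,.
\]
The group $S\subseteq\GL(V\oplus V')$ is stable under transposition, so the trace form on $\s$ is non-degenerate. The orthogonal matrices in $S$ form a compact group $K$ which preserves $B$. Its Lie algebra $\mathfrak k$ consists of the antisymmetric matrices in $\s$.

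As in the supergroup realization used in \cite{MPP}, set
\[
x_w=\begin{pmatrix}0&w^*\\ w&0\end{pmatrix}.
\]
Then $S$ acts by conjugation, and $w$ is nilpotent if and only if $x_w$ is. In what follows $[\cdot,\cdot]$ is the ordinary commutator. With $Y=w'^\T w$ and $Y'=ww'^\T$, we have
\begin{equation}\label{bracket}
\begin{aligned}
[x_w,x_{w'}^\T]&=\diag\big(w^*(w'^*)^\T-w'^\T w,\ ww'^\T-(w'^*)^\T w^*\big)\\
&=\diag\big(F^{-1}Y^\T F-Y,\ Y'-F'^{-1}Y'^\T F'\big)\in\s\,.
\end{aligned}
\end{equation}
We need two families of polynomials on $W$:
\begin{align}
p_j(w)&=\tr\big((w^*w)^j\big)&&(1\le j\le\dim_\R V)\,,\label{pj}\\
b_X(w)&=B(Xw,w)=\tfrac12\tr\big(X[x_w,x_w^\T]\big)&&(X\in\s)\,.\label{bX}
\end{align}
All these formulas extend to $W_\C$, the transposition being $\C$-linear. The common zero set of the $p_j$ in $W_\C$ is $\Nn_\C$. Both lemmas of this section use vectors of minimal length, an idea due to Kempf and Ness \cite{KN}.

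\begin{lemma}\label{contraction}
Let $w\in W$. If $\tau'(w)=0$, then $0\in\overline{Gw}$. If $\tau(w)=0$, then $0\in\overline{G'w}$.
\end{lemma}

\begin{proof}
Suppose $ww^*=0$. This persists on $\overline{Gw}$, so we may replace $w$ by a shortest element of $\overline{Gw}$. Then $b_X(w)=0$ for all $X\in\g$, and \eqref{bracket}, \eqref{bX} give $w^\T w=w^*(w^*)^\T$. Hence $ww^\T w=0$, and so $w=0$. In the second case we get $ww^\T=(w^*)^\T w^*$ and $w^*w=0$, with the same conclusion.
\end{proof}

\begin{lemma}\label{ideal}
Let $\mathcal J$ be the ideal of $\C[W]$ generated by the $p_j$ and the $b_X$. There is $l_0$ such that $\mathcal J$ contains every $K$-invariant homogeneous polynomial of degree greater than $l_0$.
\end{lemma}

\begin{proof}
Let $Z\subseteq W_\C$ be the zero set of $\mathcal J$. By \eqref{bracket} and \eqref{bX}, it consists of those $w$ for which $x_w$ is nilpotent and commutes with $x_w^\T$. The algebra $\C[W]^K$ is finitely generated. By the Nullstellensatz, it is therefore enough to show that every $r\in\C[W]^K$ with $r(0)=0$ vanishes on $Z$.

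Suppose that $r$ takes a value $c\ne0$ on $Z$. The closed set $Z\cap r^{-1}(c)$ is stable under $\exp(i\mathfrak k)$. Choose $w$ in this set so that $x=x_w$ has minimal hermitian norm, and write $x^\dagger=\bar x^\T$. Minimality gives $\tr(X[x,x^\dagger])=0$ for all $X\in\mathfrak k$. Since $[x,x^\dagger]\in\s_\C$ by \eqref{bracket}, this matrix is symmetric. With $y=x^\T$, this says that
\[
[x,x^\dagger]+[y,y^\dagger]=0\,.
\]
Let $U=\ker x\cap\ker y$. Apply the last equation to $v\in U$ and take the hermitian product with $v$. We obtain $|x^\dagger v|^2+|y^\dagger v|^2=0$. Hence the orthogonal complement $U^\perp$ is stable under $x$ and $y$. Two commuting nilpotent operators have a common null vector in every non-zero invariant subspace, so $U^\perp=0$. Thus $w=0$, contradicting $r(w)\ne0$.
\end{proof}

\section{\textbf{Dilations of the intertwining distribution}}\label{sec:dilations}

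\subsection{\textbf{The differential equations}}
We use the Weyl calculus with the normalizations of \cite{Folland}. Set $f_t=M_{t^{-1}}^*f$, so that $f_t(\phi)=t^{2n}f(\phi\circ M_t)$. Let $\mathcal A$ be the algebra of differential operators on $W$ with polynomial coefficients. Let $E\in\mathcal A$ be the Euler vector field and $L_X\in\mathcal A$ the vector field defined by $X\in\s$. We say that $w^\alpha\partial^\beta$ has \emph{weight} $|\alpha|-|\beta|$ and \emph{total degree} $|\alpha|+|\beta|$.

The polynomial $p_j$ is the pullback by $\tau$ of a $G$-invariant polynomial on $\g^*$, homogeneous of degree $j$. The symmetrization of the latter belongs to $\mathcal U(\g)^G$ and acts on $\Vv$ by a scalar. Hence there is a polynomial $a_j$ on $W$ such that
\begin{equation}\label{central}
\lambda\Op(a_j)=0\,,\qquad a_j-p_j\ \text{is even and of degree at most }2j-2\,.
\end{equation}
In particular $\Op(f)\Op(a_j)=0$. If $a$ is a homogeneous polynomial of degree $e$, then the symbol of $\Op(f)\Op(a)$ is $af+\sum_{i=1}^eD_if$, where $D_i\in\mathcal A$ has weight $e-2i$ and total degree at most $e$. For $D$ of weight $e$ we have $(Df)_t=t^{-e}Df_t$. Therefore
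\begin{equation}\label{system}
t\partial_tf_t=-Ef_t\,,\qquad L_Xf_t=0\,,\qquad p_jf_t=\sum_{i\ge1}t^{2i}D_{j,i}f_t\,,
\end{equation}
where the sums are finite and $D_{j,i}\in\mathcal A$ has total degree at most $2j$.

\subsection{\textbf{The expansion}}
The next lemma is the usual argument for the existence of a $b$-function, which goes back to Bernstein and Kashiwara.

\begin{lemma}\label{bfunction}
Let $\mathcal I$ be the left ideal of $\mathcal A$ generated by the $L_X$ and the $p_j$. There is a non-zero polynomial $\beta$ with $\beta(E)\in\mathcal I$.
\end{lemma}

\begin{proof}
The characteristic variety of $\mathcal A/\mathcal I$ is contained in
\[
\{(w,\xi)\in W_\C\times W_\C^*;\ w\in\Nn_\C,\ \xi(\s_\C w)=0\}\,.
\]
By Lemma \ref{orbits}, this is a finite union of conormal bundles. So $\mathcal A/\mathcal I$ is holonomic and has finite length \cite{Bjork}. Since simple $\mathcal A$-modules have only scalar endomorphisms, its endomorphism algebra is finite dimensional. We have $[E,L_X]=0$ and $[E,p_j]=2jp_j$, so right multiplication by $E$ is an endomorphism of $\mathcal A/\mathcal I$. Take for $\beta$ its minimal polynomial.
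\end{proof}

\begin{lemma}\label{integer}
Let $u\ne0$ be an $S$-invariant homogeneous tempered distribution supported in $\Nn$. Then $\deg u\in\mathbb Z$.
\end{lemma}

\begin{proof}
By Lemma \ref{orbits}, some orbit $\Oo=Sw$ is open in $\supp u$. Let $\nu$ be its normal bundle and let $e$ be the transversal order of $u$ along $\Oo$. The transversal symbol $\sigma$ of $u$ is a non-zero generalized section of the complexification of $\operatorname{Sym}^e(\nu)\otimes|\det\nu|$. It is invariant under the transitive action of $S$. Hence it is smooth and $\sigma(w)\ne0$.

Let $X\in\s$ satisfy $Xw=w$. The linear maps $\exp(s(X-1))$, $s\in\R$, fix $w$ and preserve $\Oo$. They carry the generalized function $u$ to $\exp(s\deg u)\,u$. Thus the endomorphism of the fiber at $w$ induced by $X-1$ multiplies $\sigma(w)$ by $\deg u$. This identity is affine in $X$, so it holds for every $X\in\s_\C$ with $Xw=w$. For $X=H$ as in Lemma \ref{orbits}, all eigenvalues on the fiber are integers.
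\end{proof}

\begin{proposition}\label{existence}
There is an expansion \eqref{expansion} whose coefficients are $S$-invariant and supported in $\Nn$. If $u_{j,l}\ne0$ and $l$ is maximal for the given $j$, then $u_{j,l}$ is homogeneous of degree $-j$.
\end{proposition}

\begin{proof}
Let $\mathcal E_r$ be the space of smooth families $F_t\in\Ss'(W)$, $0<t\le1$, which agree up to $O(t^r)$ with a finite sum of terms $t^a|\log t|^lv$, where $a\in\C$, $l\in\mathbb Z_{\ge0}$ and $v\in\Ss'(W)$. We claim that
\begin{equation}\label{ode}
(t\partial_t-c)F_t\in\mathcal E_r\ \text{ and }\ r\ne\operatorname{Re}c\quad\text{imply}\quad F_t\in\mathcal E_r\,.
\end{equation}
Indeed, $t\partial_t-c$ is surjective on the space of the finite sums, and its kernel consists of the families $t^cv$. For a remainder $R_t=O(t^r)$, the equation $(t\partial_t-c)F_t=R_t$ has the solution
\[
F_t=t^c\int_{t_0}^ts^{-c-1}R_s\,ds=O(t^r)\,,
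\]
where $t_0=0$ if $r>\operatorname{Re}c$, and $t_0=1$ otherwise. This proves \eqref{ode}.

Lemma \ref{bfunction} and \eqref{system} give finitely many $A_i\in\mathcal A$ such that
\[
\beta(-t\partial_t)f_t=\sum_{i\ge1}t^{2i}A_if_t\,.
\]
Suppose $f_t\in\mathcal E_r$. Then the right-hand side is in $\mathcal E_{r+2}$. Applying \eqref{ode} to the linear factors of $\beta$, we get $f_t\in\mathcal E_{r'}$ for all but finitely many $r'<r+2$, and hence $f_t\in\mathcal E_{r+1}$. Since $f$ is tempered, $f_t=O(t^r)$ for some $r$. Thus $f_t\in\mathcal E_r$ for all $r$. In other words,
\[
f_t\sim\sum_{a,l}t^a|\log t|^lu_{a,l}\,,
\]
with finitely many terms in each half-plane $\operatorname{Re}a<r$.

The coefficients are uniquely determined, so they are $S$-invariant. By \eqref{system}, $p_ju_{a,l}=\sum_{i\ge1}D_{j,i}u_{a-2i,l}$. Induction on $\operatorname{Re}a$ now shows that $u_{a,l}$ vanishes outside $\Nn$. Finally, $M_{s^{-1}}^*f_t=f_{st}$. Comparing coefficients, we see that the non-zero $u_{a,l}$ with the largest $l$ satisfies $M^*_{s^{-1}}u_{a,l}=s^au_{a,l}$. By Lemma \ref{integer}, only integers $a$ occur.
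\end{proof}

\section{\textbf{Integrals against a Gaussian}}\label{sec:gaussian}

So far nothing prevents the expansion from being identically zero. We exclude this by means of an ordinary differential system with a regular singularity at $t=0$. Let
\[
\gamma(w)=2^ne^{-2\pi|w|^2}\,,\qquad I_r(t)=f_t(r\gamma)\qquad(r\in\C[W],\ t>0)\,.
\]
Let $\mathcal M_l$ be the module over the local ring $\C\{t\}$ of convergent power series generated by the germs at $0+$ of the functions $I_r$ with $\deg r\le l$. It is finitely generated.

\begin{lemma}\label{finite}
With $l_0$ as in Lemma \ref{ideal}, we have $\mathcal M_l=\mathcal M_{l_0}$ for all $l\ge l_0$.
\end{lemma}

\begin{proof}
The invariance of $f_t$ gives $f_t(L_X(r\gamma))=0$. Hence
\[
4\pi I_{b_Xr}=I_{L_Xr}\in\mathcal M_{l-2}\qquad(\deg r\le l-2)\,.
\]
The transpose of $D_{j,i}$ sends $r\gamma$ to $r'\gamma$ with $\deg r'\le\deg r+2j$. So, by \eqref{system},
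\[
I_{p_jr}\in t^2\mathcal M_l\qquad(\deg r\le l-2j)\,.
\]
Let $r$ be homogeneous of degree $l>l_0$. Since $f_t$ and $\gamma$ are $K$-invariant, $I_r$ does not change when $r$ is replaced by its average over $K$. By Lemma \ref{ideal}, this average is a sum of homogeneous products $b_Xr'$ and $p_jr''$ of degree $l$. Therefore $\mathcal M_l=\mathcal M_{l-1}+t\mathcal M_l$. Nakayama's lemma gives $\mathcal M_l=\mathcal M_{l-1}$.
\end{proof}

\begin{proposition}\label{nonzero}
The coefficients in \eqref{expansion} are not all zero.
\end{proposition}

\begin{proof}
Let $\mathbf I$ be the vector with entries $I_r$, where $r$ runs through a basis of the polynomials of degree at most $l_0$. We have $t\partial_tI_r=I_{r'}$ with $r'=(E+2n-4\pi|w|^2)r$. By Lemma \ref{finite}, there are $\epsilon>0$ and a bounded matrix function $A(t)$ with
\[
t\partial_t\mathbf I=A(t)\mathbf I\qquad(0<t\le\epsilon)\,.
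\]
Hence there is $C$ such that $|\mathbf I(t)|\ge(t/s)^C|\mathbf I(s)|$ for $0<t\le s\le\epsilon$.

If all coefficients vanish, then $\mathbf I(t)=O(t^N)$ for every $N$, so $\mathbf I=0$ on $(0,\epsilon]$. By Lemma \ref{finite}, each $I_r$ then vanishes near $0$. But $I_r$ is real analytic on $(0,\infty)$, because $t\mapsto(r\gamma)\circ M_t$ extends to a holomorphic map from the sector $|\arg t|<\pi/4$ to $\Ss(W)$. Thus $f(r\gamma)=I_r(1)=0$ for all $r$. The functions $r\gamma$ are dense in $\Ss(W)$, so $f=0$, a contradiction.
\end{proof}

\section{\textbf{Proof of the main theorem}}\label{sec:proof}

Part (a) of Theorem \ref{main} follows from Propositions \ref{existence} and \ref{nonzero}. We take $u=u_{j,k}\ne0$ with $j$ as small as possible, and then $k$ as large as possible.

\subsection{\textbf{Unitary representations}}
Let $\rho(w)$, $w\in W$, be the Heisenberg translations, labelled so that
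\[
\omega(\tilde g)\rho(w)\omega(\tilde g)^{-1}=\rho(gw)\,,\qquad\rho(w)^{-1}\Op(a)\rho(w)=\Op(a(\cdot+w))\,.
\]
Let $v_0\in\Ss$ be the normalized Gaussian attached to $J$, and let $v_w=\rho(w)v_0$ be the coherent states. Then, by \cite[Chapters 1 and 2]{Folland},
\begin{equation}\label{coherent}
\phi=\int_W(\phi,v_w)v_w\,dw\quad(\phi\in\Ss)\,,\qquad(f*\gamma)(w)=(Pv_w,v_w)\,.
\end{equation}
We have $M^*_{t^{-1}}(f*\gamma)(\phi)=f_t(e^{t^2\Delta/8\pi}\phi)$, where $\Delta$ is the Laplacian of $W$. Taylor's formula for $e^{t^2\Delta/8\pi}\phi$ in $\Ss(W)$ gives
\begin{equation}\label{husimi}
M^*_{t^{-1}}(f*\gamma)\sim\sum_{j,l}t^j|\log t|^l\Big(u_{j,l}+\sum_{i\ge1}\frac{\Delta^iu_{j-2i,l}}{i!\,(8\pi)^i}\Big)\,.
\end{equation}
In particular \eqref{limit} remains true with $f*\gamma$ in place of $f$.

We now argue as one does for semiclassical measures. If $\Pi$ and $\Pi'$ are unitary, then $(f*\gamma)(w)=\|\lambda v_w\|^2\ge0$. So $u$ is a positive distribution, that is, a Radon measure. It is the sum of its restrictions to the finitely many orbits in $\Nn$. Each restriction is invariant and finite on the compact subsets of $W$. It is homogeneous of degree $\deg u$, because the orbit is a cone. This proves part (b).

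\subsection{\textbf{A compact member}}
Let $h_\alpha$, $\alpha\in\mathbb Z_{\ge0}^n$, be the orthonormal Hermite basis with $h_0=v_0$. For any dual pair, set
\[
\theta(\zeta)=\sum_\alpha\zeta^{|\alpha|}(Ph_\alpha,h_\alpha)\,,\qquad\zeta=\frac{1-t^2}{1+t^2}\qquad(0<t<1)\,.
\]
By Mehler's formula, the operator $h_\alpha\mapsto\zeta^{|\alpha|}h_\alpha$ has Weyl symbol $(1+\zeta)^{-n}\gamma\circ M_t$. Hence $f_t(\gamma)=t^{2n}(1+\zeta)^n\theta(\zeta)$, and \eqref{limit} gives
\begin{equation}\label{mehler}
t^{\deg u+2n}|\log t|^{-k}\,\theta(\zeta)\underset{t\to0+}{\longrightarrow}2^{-n}u(\gamma)\,.
\end{equation}

Let $(G,G')$ be as in part (c), and let $m$ be the minimum of $d$ and the Witt index of $V'$. By \cite[Lemmas 1.1 and 1.2]{MPP}, $\Nn=\tau^{-1}(0)$ is the union of orbits $\Oo_0,\dots,\Oo_m$, with $\Oo_m$ dense, and $\deg\mu_{\Oo_j}=2\kappa_j-2n$. In the three cases, respectively,
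\[
\kappa_j=ej-\tfrac12j(j-1)\,,\qquad\kappa_j=j(p+q-j)\,,\qquad\kappa_j=j(2e-2j-1)\,.
\]
These numbers increase strictly for $0\le j\le m$.

The group $\wt G$ acts on $\mathcal P$ by linear substitutions, twisted by a character, and $\theta$ is the Hilbert series of the $\Pi$-isotypic component. That component is a non-zero, finitely generated, torsion-free graded module over $\mathcal P^G$. By classical invariant theory, $\mathcal P^G$ is the coordinate ring of the symmetric $e\times e$ matrices of rank at most $m$, of the $p\times q$ matrices of rank at most $m$, or of the antisymmetric $e\times e$ matrices of rank at most $2m$. Its dimension is $\kappa_m$. Therefore
\[
(1-\zeta)^{\kappa_m}\theta(\zeta)\longrightarrow c\,r_\Pi\qquad(\zeta\to1-)\,,
\]
where $c>0$ depends only on $\mathcal P^G$. By part (b), $u(\gamma)>0$. Since $(1-\zeta)/t^2\to2$, comparison with \eqref{mehler} gives $k=0$, $\deg u=2\kappa_m-2n$ and $u(\gamma)=2^{n-\kappa_m}c\,r_\Pi$. The only orbit of this degree is $\Oo_m$, and part (c) follows. \qed

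\section{\textbf{The wave front sets of $\Pi$ and $\Pi'$}}\label{sec:wf}

\subsection{\textbf{The cone $\Sigma$}}
Let $\|\cdot\|$ be the norm of a Hilbert space realization of $\Pi\otimes\Pi'$. By the Casselman--Wallach theorem, the seminorms $v\mapsto\|zv\|$, $z\in\mathcal U(\s)$, define the topology of $\Vv$. We say that $w_0\ne0$ lies outside $\Sigma$ if $\|\lambda v_w\|$ is rapidly decreasing in an open cone containing $w_0$. This defines a closed cone $\Sigma\ni0$. It is a vector-valued version of H\"ormander's global wave front set \cite{Hormander}.

We record three facts, in which $\phi$ runs through a bounded subset of $\Ss$. First, by \eqref{coherent},
\begin{equation}\label{spread}
\rho(w)\phi=\int_Wc(w')v_{w+w'}\,dw'\,,\qquad|c(w')|=|(\phi,v_{w'})|\,,
\end{equation}
and $|c|$ is rapidly decreasing, uniformly in $\phi$ and $w$. Second, for a polynomial $a$ of degree at most $e$,
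\begin{equation}\label{symbol}
\Op(a)\rho(w)\phi=a(w)\rho(w)\phi+(1+|w|)^{e-1}\rho(w)\phi'\,,
\end{equation}
where $\phi'$ stays in a bounded set as $\phi$ and $w$ vary. Third, there is $N_0$, independent of the bounded set, such that
\begin{equation}\label{tempered}
\|\lambda\rho(w)\phi\|\le C(1+|w|)^{N_0}\,.
\end{equation}

\begin{lemma}\label{Sigma}
The cone $\Sigma$ does not depend on the Hilbert norm. It is $S$-invariant, and $\AS(f)\subseteq\Sigma\subseteq\Nn$. If $\Pi$ and $\Pi'$ are unitary, then $\Sigma=\AS(f)$.
\end{lemma}

\begin{proof}
Let $w_0\notin\Sigma$. By \eqref{spread} and \eqref{tempered}, $\|\lambda\rho(w)\phi\|$ is rapidly decreasing in a smaller cone around $w_0$, uniformly for $\phi$ in bounded sets. By \eqref{symbol}, the same is true for every continuous seminorm on $\Vv$. This gives the independence of the norm. The invariance follows from $v_{gw}=\omega(\tilde g)\rho(w)\omega(\tilde g)^{-1}v_0$. Moreover, $(f*\gamma)(w)=(\iota\lambda v_w,v_w)$ is rapidly decreasing in the same cone. So all coefficients in \eqref{husimi} vanish there. By induction on $j$, so do all the $u_{j,l}$. Hence $w_0\notin\AS(f)$.

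If $w_0\notin\Nn$, then for some $j$ we have $|a_j(w)|\ge c|w|^{2j}$, with $c>0$, for large $w$ in a cone around $w_0$. By \eqref{central} and \eqref{symbol}, for such $w$ we have $\lambda\rho(w)\phi=|w|^{-1}\lambda\rho(w)\phi''$, with $\phi''$ bounded. Iterating and using \eqref{tempered}, we get $w_0\notin\Sigma$.

Suppose finally that $\Pi$ and $\Pi'$ are unitary and that $w_0\notin\AS(f)$. Use the unitary norm. Let $\chi\ge0$ be a test function supported outside $\AS(f)$ and equal to $1$ near $w_0$. By \eqref{husimi},
\[
\int_W\|\lambda v_w\|^2\chi(tw)\,dw=O(t^N)\qquad\text{for every }N\,.
\]
By \eqref{spread} and the Cauchy--Schwarz inequality,
\[
\|\lambda v_w\|^2\le C\int_W|(v_0,v_{w'})|\,\|\lambda v_{w+w'}\|^2\,dw'\,.
\]
Together with \eqref{tempered}, these two estimates show that $w_0\notin\Sigma$.
\end{proof}

\subsection{\textbf{An integration by parts}}
For $\psi\in C_c^\infty(\g')$ supported near $0$ and for $\xi\in\g'^*$, let
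\begin{equation}\label{Pipsi}
\Pi'_\psi(\xi)=\int_{\g'}\psi(X)e^{-i\xi(X)}\Pi'(\exp X)\,dX\,.
\end{equation}
We realize $\Pi$ and $\Pi'$ on Hilbert spaces as in Appendix \ref{app:wf}, and use the tensor product norm. By Lemma \ref{criterion}, an element $\xi_0\ne0$ is outside $\WF(\Pi')$ if and only if the following holds.
\begin{enumerate}
\item[$(*)$] There are a neighborhood $U$ of $0$ and an open cone $\Gamma\ni\xi_0$ such that, for every $\psi\in C_c^\infty(U)$, the operator norm $\|\Pi'_\psi(\xi)\|$ is rapidly decreasing in $\Gamma$.
\end{enumerate}
For $Y\in\g'$, let $Y^L$ be the left invariant vector field in exponential coordinates, so that $Y^L(0)=Y$. Integration by parts gives, on smooth vectors,
\begin{equation}\label{parts}
\Pi'_\psi(\xi)\Pi'(Y)=\Pi'_{i\xi(Y^L)\psi}(\xi)+\Pi'_{\psi_Y}(\xi)\,,\qquad\psi_Y=-\operatorname{div}(\psi Y^L)\,.
\end{equation}
Put $R=|\xi|+|w|^2$.

\begin{lemma}\label{phase}
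For every $\epsilon>0$ there is a neighborhood $U_\epsilon$ of $0$ in $\g'$ such that, for all $\psi\in C_c^\infty(U_\epsilon)$ and all $N$,
\[
\|\Pi'_\psi(\xi)\lambda v_w\|\le C_NR^{-N}\qquad(|\xi-\tau'(w)|\ge\epsilon R,\ R\ge1)\,.
\]
\end{lemma}

\begin{proof}
Choose $U_\epsilon$ so that $|Y^L-Y|\le\epsilon/2$ on $U_\epsilon$ for all unit vectors $Y$. Given $(\xi,w)$, choose a unit vector $Y$ with $|(\tau'(w)-\xi)(Y)|\ge\epsilon R$. The function $\sigma=i\tau'(w)(Y)-i\xi(Y^L)$ satisfies $|\sigma|\ge\epsilon R/2$ on $U_\epsilon$, and each of its derivatives is $O(R)$. By \eqref{parts}, and by \eqref{symbol} applied to $\omega(Y)$,
\[
\Pi'_{\sigma\psi}(\xi)\lambda\rho(w)\phi=\Pi'_{\psi_Y}(\xi)\lambda\rho(w)\phi-(1+|w|)\,\Pi'_\psi(\xi)\lambda\rho(w)\phi'\,.
\]
Replace $\psi$ by $\psi/\sigma$. Then $\Pi'_\psi(\xi)\lambda\rho(w)\phi$ is written as $R^{-1/2}$ times a sum of two expressions of the same form, in which $\psi$ and $\phi$ again belong to bounded sets. Iterate, and apply \eqref{tempered}.
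\end{proof}

\subsection{\textbf{Proof of Theorem \ref{wavefront}}}
In view of Lemma \ref{Sigma}, it remains to prove the two equalities. We show that $\WF(\Pi')=\tau'(\Sigma)$. The argument for $\Pi$ is the same, with the roles of the groups exchanged.

\smallskip
\noindent\emph{The inclusion $\tau'(\Sigma)\subseteq\WF(\Pi')$.}
Suppose that $\xi_0=\tau'(w_0)\notin\WF(\Pi')$, and let $U$ and $\Gamma$ be as in $(*)$. Choose $\epsilon>0$ and an open cone $\Gamma_0\ni w_0$ so that $w\in\Gamma_0$ and $|\xi-\tau'(w)|<\epsilon R$ imply $\xi\in\Gamma$ and $|\xi|\ge\epsilon R$. Take $\psi\in C_c^\infty(U\cap U_\epsilon)$ with $\psi(0)=1$. By Fourier inversion,
\[
\lambda v_w=(2\pi)^{-\dim\g'}\int_{\g'^*}\Pi'_\psi(\xi)\lambda v_w\,d\xi\,.
\]
For $w\in\Gamma_0$ the integrand is $O(R^{-N})$ for every $N$. This follows from $(*)$ and \eqref{tempered} where $|\xi-\tau'(w)|<\epsilon R$, and from Lemma \ref{phase} elsewhere. Hence $w_0\notin\Sigma$.

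\smallskip
\noindent\emph{The inclusion $\WF(\Pi')\subseteq\tau'(\Sigma)$.}
The difficulty here is that $\tau'$ need not be proper. The action of $G$ compensates for this. Let $\xi_0\notin\tau'(\Sigma)$ and set
\[
\Phi(\xi,w)=\|\Pi'_\psi(\xi)\lambda v_w\|\,.
\]
Call a set of pairs $(\xi,w)$ conic if it is stable under $(\xi,w)\mapsto(s^2\xi,sw)$ for $s>0$. Let $(\xi_1,w_1)$ be a point of the compact set where $\xi\in\R_{\ge0}\,\xi_0$ and $R=1$. It has an open conic neighborhood of one of three kinds.
\begin{enumerate}
\item[(i)] If $\xi_1\ne\tau'(w_1)$, Lemma \ref{phase} applies in a conic neighborhood. There $\Phi=O(R^{-N})$ for every $N$, provided that $\supp\psi$ is close to $0$.
\item[(ii)] If $\xi_1=\tau'(w_1)\ne0$, then $w_1\notin\Sigma$. In a conic neighborhood, $R$ is comparable to $|w|^2$, and again $\Phi=O(R^{-N})$ for every $N$.
\item[(iii)] If $\xi_1=\tau'(w_1)=0$, then $|w_1|=1$. By Lemma \ref{contraction} there is $g\in G$ such that $|gw|\le|w|/2$ and $|\xi|\le|w|^2$ in a conic neighborhood.
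\end{enumerate}
By compactness, there is an open cone $\Gamma\ni\xi_0$ such that finitely many of these neighborhoods cover $\Gamma\times W$. Let $U$ be the intersection of the sets $U_\epsilon$ needed in (i), and let $\psi\in C_c^\infty(U)$.

In case (iii), the operator $\Pi(\tilde g)$ is bounded, invertible and commutes with $\Pi'_\psi(\xi)$. Moreover $\Pi(\tilde g)\lambda v_w=\lambda\rho(gw)\omega(\tilde g)v_0$. So \eqref{spread} gives
\begin{equation}\label{move}
\Phi(\xi,w)\le\int_Wc(w')\,\Phi(\xi,gw+w')\,dw'\,.
\end{equation}
Here $c\ge0$ is rapidly decreasing and independent of $\psi$, and we may take the same $c$ for the finitely many $g$. Fix $N_1\ge N_0$ with $2^{-N_1}\int c<\frac12$, and let
\[
\Phi^*(\xi)=\sup_{w\in W}\ (1+|w|)^{-N_1}\Phi(\xi,w)\,.
\]
This is finite by \eqref{tempered}. In case (iii), \eqref{move} yields
\[
(1+|w|)^{-N_1}\Phi(\xi,w)\le\Phi^*(\xi)\int_Wc(w')\Big(\frac{1+|w|/2+|w'|}{1+|w|}\Big)^{N_1}dw'\,.
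\]
The integral tends to $2^{-N_1}\int c$ as $|w|\to\infty$. Since $|w|^2\ge|\xi|$, it is at most $\frac12$ when $\xi$ is large. Combining the three cases, we get, for large $\xi\in\Gamma$,
\[
\Phi^*(\xi)\le\max\big\{\tfrac12\Phi^*(\xi),\ C_N|\xi|^{-N}\big\}\,.
\]
Hence $\Phi^*$ is rapidly decreasing in $\Gamma$.

By \eqref{coherent}, $\|\Pi'_\psi(\xi)\lambda\phi\|\le\Phi^*(\xi)\nu(\phi)$, where
\[
\nu(\phi)=\int_W|(\phi,v_w)|(1+|w|)^{N_1}dw
\]
is a continuous seminorm on $\Ss$ which does not depend on $\psi$. The surjection $\lambda$ is open, so the quotient seminorm of $\nu$ is continuous on $\Vv$. We apply this to $v\otimes v'$, with $v$ a fixed non-zero smooth vector of $\Pi$. We obtain a Sobolev norm $\|\cdot\|_l$ for $\Pi'$, of order $l$ independent of $\psi$, such that
\begin{equation}\label{sobolev}
\|\Pi'_\psi(\xi)v'\|\le C_{N,\psi}(1+|\xi|)^{-N}\|v'\|_l\qquad(\xi\in\Gamma,\ v'\text{ smooth})\,.
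\end{equation}

It remains to remove the loss of derivatives. Cutting off a local fundamental solution of a high power of an invariant Laplacian on $\wt G'$, we write $\delta=z*\alpha_1+\alpha_2$, with $z\in\mathcal U(\g')$ and $\alpha_i\in C_c^l(\wt G')$. Then $v'=\Pi'(z)v'_1+v'_2$, where $v'_i=\Pi'(\alpha_i)v'$ and $\|v'_i\|_l\le C\|v'\|$. By \eqref{parts}, $\Pi'_\psi(\xi)\Pi'(z)$ is a finite sum of operators $\Pi'_{\psi'}(\xi)$, with $\psi'\in C_c^\infty(U)$, multiplied by polynomials in $\xi$. So \eqref{sobolev} implies $(*)$, and $\xi_0\notin\WF(\Pi')$. \qed

\section{\textbf{Three examples}}\label{sec:examples}

The three subsections prove the three parts of Proposition \ref{sharp}.

\subsection{\textbf{A logarithm}}
For $(\GL_1(\R),\GL_1(\R))$ we have $W=\R^2$, and both groups act on $\Ss(\R)$ by unitary dilations, up to a unitary character. The functional
\[
\lambda\phi=\int_\R\phi(x)|x|^{-1/2}\,dx
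\]
intertwines $\omega$ with a unitary character $\Pi\otimes\Pi'$. The cone $\Nn$ is the union of the two axes. The invariant measure $dx/|x|$ on a punctured axis is infinite near $0$. So Theorem \ref{main}(b) gives $u=c\delta$ and $\deg u+2n=0$. If $k$ were $0$, then \eqref{mehler} would give $\sum_\alpha|\lambda h_\alpha|^2<\infty$. This is false, because $|x|^{-1/2}\notin L^2(\R)$.

\subsection{\textbf{A limit which is not a measure}}
For $(\Og_{4,2},\Sp_2(\R))$ we use the Schr\"odinger model on $\Ss(\R^4\times\R^2)$. The group $\wt G$ acts by linear substitutions, up to a unitary character. The covering of $G'$ splits, and
\[
(\omega(b)\phi)(0)=a^3\phi(0)\qquad\text{for }b=\begin{pmatrix}a&*\\0&a^{-1}\end{pmatrix}.
\]
With a suitable orientation, $\mathrm{SO}_2$ acts on $h_\alpha$, where $\alpha=(\alpha',\alpha'')\in\mathbb Z_{\ge0}^4\times\mathbb Z_{\ge0}^2$, with weight $|\alpha'|-|\alpha''|+1$.

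Let $e_1,e_2$ be the standard basis of $\C^2$. The function $g\mapsto(\omega(g)\phi)(0)\,g^{-1}e_1$ on $G'$ transforms under $g\mapsto bg$ by the modular character $a^2$. Its integral over $\mathrm{SO}_2$ is therefore invariant under right translations. Hence
\[
\lambda\phi=\int_{\mathrm{SO}_2}(\omega(g)\phi)(0)\,g^{-1}e_1\,dg
\]
intertwines $\omega$ with $\Pi\otimes\Pi'$, where $\Pi$ is a unitary character and $\Pi'=\C^2$. Write $e_1=e_++e_-$, with $e_\pm$ of weight $\pm1$. Then $\lambda h_\alpha=h_\alpha(0)e_\pm$ if $h_\alpha$ has weight $\pm1$, and $\lambda h_\alpha=0$ otherwise. The space $\C^2$ has an invariant hermitian form with $(e_\pm,e_\pm)=\pm1$, and $P$ is given by $(P\phi,\phi')=(\lambda\phi,\lambda\phi')$.

In one variable, $\sum_jh_j(0)^2\zeta^j=\sqrt2\,(1-\zeta^2)^{-1/2}$. So only even $|\alpha'|$ and $|\alpha''|$ contribute, and the sum of $h_\alpha(0)^2$ over $|\alpha'|=2i$, $|\alpha''|=2j$ equals $8(i+1)$. Weight $1$ means $j=i$, and weight $-1$ means $j=i+1$. Thus
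\[
\theta(\zeta)=8\sum_{i\ge0}(i+1)\big(\zeta^{4i}-\zeta^{4i+2}\big)=\frac{8}{(1-\zeta^2)(1+\zeta^2)^2}\,.
\]
This grows like $t^{-2}$. By \eqref{mehler}, $\deg u+2n\ge2$. In particular $u$ is not a multiple of $\delta$.

Since $\Pi$ and $\Pi'$ are finite dimensional, Theorem \ref{wavefront} gives $\supp u\subseteq\tau^{-1}(0)\cap\tau'^{-1}(0)$. In $W=\R^{4,2}\otimes\R^2$, this set consists of $0$ and the orbit $\Oo$ of $v\otimes e_1$, where $v\ne0$ is isotropic. Let $g\in G$ multiply $v$ by $a>0$, multiply a dual isotropic vector by $a^{-1}$, and fix their orthogonal complement. The element $(g,\diag(a^{-1},a))$ fixes $v\otimes e_1$. On the tangent space $v^\perp\otimes e_1+\R\,v\otimes e_2$ of $\Oo$ it has determinant $a^{-4}\cdot a^2=a^{-2}$. So $\Oo$ carries no non-zero invariant measure. Every invariant complex measure on $\Oo\cup\{0\}$ is therefore a multiple of $\delta$, and $u$ is not a measure.

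\subsection{\textbf{A leading term which misses the wave front set}}
For $(\GL_2(\R),\GL_2(\R))$, the space $W$ consists of the pairs $(x,y)$ of real $2\times2$ matrices. The action is $(x,y)\mapsto(g'xg^{-1},gyg'^{-1})$, and $\tau(x,y)$ is a multiple of $yx$. There are three nilpotent orbits on which $yx\ne0$: either $x$ is invertible, or $y$ is invertible, or both have rank one. By Theorem \ref{main}(b), it suffices to show that their invariant measures are not locally finite on $W$.

On the first orbit, put $X=yx$. The invariant measure is $|\det x|^{-2}dx\,d\mu(X)$, where the invariant measure $\mu$ on the non-zero nilpotent matrices gives mass $c\epsilon$ to the ball of radius $\epsilon$. If $|x|\le1$ and $|X|\le|\det x|$, then $|y|\le1$. So the set where $|x|,|y|\le1$ has mass at least $c\int_{|x|\le1}|\det x|^{-1}dx=\infty$. The second orbit is symmetric to the first.

On the third orbit, write $x=a\otimes\alpha$ and $y=b\otimes\beta$, with vectors $a,b$ and linear forms $\alpha,\beta$. The orbit is given by $\alpha(b)=0$, $\beta(a)\ne0$. The invariant measure is the quotient of
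\[
|\beta(a)|^{-1}\delta(\alpha(b))\,da\,d\alpha\,db\,d\beta
\]
by the rescalings which fix $x$ and $y$. It is infinite near the points where $\beta(a)=0$.

Thus $\tau(\supp u)=\{0\}$. On the other hand, the unitary principal series occur in this correspondence, by means of the zeta integrals of \cite{GJ}, and their wave front sets are not $\{0\}$.

\appendix

\section{\textbf{Proof of Lemma \ref{orbits}}}\label{app:orbits}

The complexification of $(S,W)$ is either $\Og_a(\C)\times\Sp_b(\C)$ acting on $\Hom(\C^a,\C^b)$, or $\GL_a(\C)\times\GL_b(\C)$ acting on $\Hom(\C^a,\C^b)\oplus\Hom(\C^b,\C^a)$, or a product of two copies of one of these. Kraft and Procesi classified the nilpotent orbits in both cases by finitely many $ab$-diagrams; see \cite[\S4]{KP79} and \cite[\S6]{KP82}.

In the general linear case, $\C^a\oplus\C^b$ is a direct sum of Jordan strings for $w$, whose vectors lie alternately in $\C^a$ and in $\C^b$. In the orthosymplectic case, it is an orthogonal sum of pieces. Each piece is either one such string of odd length, or two isotropic strings dual to each other.

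Assign consecutive integers to the vectors of each string. For a single non-degenerate string, choose them symmetric about $0$. For two dual strings, choose them so that dual vectors receive opposite integers. The operator which multiplies each vector by its integer is the required $H\in\s_\C$.

The real points of a complex orbit form finitely many $S$-orbits, which are open in that set of real points and hence locally closed in $W$. If $w$ is real, then $(\operatorname{Re}H)w=w$, so $Sw$ is stable under positive dilations. \qed

\section{\textbf{The wave front set of a character and operator norms}}\label{app:wf}

Let $\Pi$ be an irreducible admissible representation of $\wt G$; the same discussion applies to $\wt G'$. By Casselman's subrepresentation theorem \cite[3.8.3]{Wallach}, we may realize $\Pi$ on a closed invariant subspace $\Hh$ of a principal series $\pi$. The latter acts on the square integrable sections of a homogeneous vector bundle of finite rank over a compact homogeneous space $\mathcal Y$. Define $\Pi_\psi(\xi)$ and $\pi_\psi(\xi)$ as in \eqref{Pipsi}. By definition, $\xi_0\ne0$ is outside $\WF(\Pi)$ if and only if $(*)$ holds with $|\tr\Pi_\psi(\xi)|$ in place of the operator norm.

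For unitary representations the next lemma is due to Howe \cite[\S1]{Howe81}. In general we use operators of the kind studied in \cite{NV}, together with the semiclassical calculus on a compact manifold \cite[Chapter 14]{Zworski}.

\begin{lemma}\label{criterion}
An element $\xi_0\ne0$ is outside $\WF(\Pi)$ if and only if $(*)$ holds for $\Pi$.
\end{lemma}

\begin{proof}
Let $z=(1+\Omega)^l$, where $\Omega\ge0$ is the Casimir element of a maximal compact subgroup. For large $l$, the operator $\Pi(z)^{-1}$ is of trace class. So $|\tr\Pi_\psi(\xi)|\le C\|\Pi_\psi(\xi)\Pi(z)\|$. By \eqref{parts}, condition $(*)$ therefore implies $\xi_0\notin\WF(\Pi)$.

Conversely, let $\xi_0\notin\WF(\Pi)$, with $|\xi_0|=1$, and let $U$, $\Gamma$ be as in the definition. Let $\chi\in C_c^\infty(U)$ have small support and be equal to $1$ near $0$. For $a\in C_c^\infty(\g^*)$ and $0<h\le1$, set
\[
B_a=(2\pi)^{-\dim\g}\int_{\g^*}a(h\xi)\pi_\chi(\xi)\,d\xi=\int_\g\chi(hX)\hat a(X)\pi(\exp hX)\,dX\,,
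\]
where $\hat a(X)=(2\pi)^{-\dim\g}\int a(\xi)e^{-i\xi(X)}d\xi$. In local coordinates, $\pi(\exp X)s(y)=c(X,y)s(\exp(-X)y)$, with $c$ smooth and $c(0,y)=1$. So $B_a$ has the semiclassical symbol
\[
\int_\g\chi(hX)\hat a(X)\,c(hX,y)\,e^{i\eta\cdot(\exp(-hX)y-y)/h}\,dX\,.
\]
Since the action on $\mathcal Y$ is transitive, the $X$-gradient of the phase is comparable to $|\eta|$, and the symbol is rapidly decreasing in $\eta$. At $h=0$ the phase is $\mu(y,\eta)(X)$, where $\mu:T^*\mathcal Y\to\g^*$ is the moment map, which is proper. Taylor's formula in $h$ expands the symbol as $a\circ\mu$ plus terms involving only derivatives of $a$ of positive order, evaluated at $\mu(y,\eta)$. Thus $B_a$ is a semiclassical pseudodifferential operator with scalar principal symbol $a\circ\mu$ and microsupport in $\mu^{-1}(\supp a)$. It is microlocally the identity over any open set on which $a=1$.

Let $Q$ be the orthogonal projection onto $\Hh$. Let $a,b\in C_c^\infty(\Gamma)$ be real, with $b=1$ near $\supp a$. By the choice of $\Gamma$, $\tr(QB_{a^2}Q)=O(h^\infty)$. The symbolic calculus gives
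\[
B_a^*B_a=B_{a^2}+hB_b^*AB_b+O(h^\infty)
\]
in trace norm, with $A$ uniformly bounded. Hence, in Hilbert--Schmidt norm,
\[
\|B_aQ\|_{HS}^2\le Ch\|B_bQ\|_{HS}^2+O(h^\infty)\,.
\]
We iterate this inequality and use the bound $\|B_b\|^2_{HS}=O(h^{-\dim\mathcal Y})$. It follows that $\|B_aQ\|=O(h^\infty)$.

Now take $a=1$ near $\xi_0$. Let $\xi$ be in a narrow cone around $\xi_0$, and put $h=|\xi|^{-1}$. By Fourier inversion, on the smooth vectors of $\Hh$,
\begin{equation}\label{split}
\Pi_\psi(\xi)=\Pi_\psi(\xi)B_a+(2\pi)^{-\dim\g}\int_{\g^*}(1-a(h\xi'))\,\Pi_\psi(\xi)\Pi_\chi(\xi')\,d\xi'\,.
\end{equation}
On the support of the integrand, $|\xi-\xi'|\ge\epsilon(|\xi|+|\xi'|)$, where $\epsilon>0$ does not depend on $\chi$ or $\psi$. The product $\Pi_\psi(\xi)\Pi_\chi(\xi')$ is an oscillatory integral of $\Pi(\exp X\exp X')$ with phase $\xi(X)+\xi'(X')$. Let $Y^R$ denote the right invariant vector field. Then $Y^L(X)-Y^R(X')$ is tangent to the fibers of $(X,X')\mapsto\exp X\exp X'$. If $\psi$ and $\chi$ have small enough supports, then for a suitable unit vector $Y$ its value on the phase is at least $\frac\epsilon2(|\xi|+|\xi'|)$. Integration by parts gives
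\[
\|\Pi_\psi(\xi)\Pi_\chi(\xi')\|\le C_N(|\xi|+|\xi'|)^{-N}\,.
\]
So both terms of \eqref{split} are rapidly decreasing in operator norm, and $(*)$ holds.
\end{proof}

\begin{thebibliography}{NOTYK}

\bibitem[BV]{BV} D. Barbasch and D. A. Vogan, Jr., \emph{The local structure of characters}, J. Funct. Anal. \textbf{37} (1980), 27--55.

\bibitem[Bj]{Bjork} J.-E. Bj\"ork, \emph{Rings of differential operators}, North-Holland, 1979.

\bibitem[DKP]{DKP} A. Daszkiewicz, W. Kra\'skiewicz and T. Przebinda, \emph{Dual pairs and Kostant--Sekiguchi correspondence. II. Classification of nilpotent elements}, Cent. Eur. J. Math. \textbf{3} (2005), 430--474.

\bibitem[Fo]{Folland} G. B. Folland, \emph{Harmonic analysis in phase space}, Ann. of Math. Stud. 122, Princeton University Press, 1989.

\bibitem[GJ]{GJ} R. Godement and H. Jacquet, \emph{Zeta functions of simple algebras}, Lecture Notes in Math. 260, Springer, 1972.

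\bibitem[H\"o]{Hormander} L. H\"ormander, \emph{Quadratic hyperbolic operators}, in: Microlocal analysis and applications, Lecture Notes in Math. 1495, Springer, 1991, 118--160.

\bibitem[Ho81]{Howe81} R. Howe, \emph{Wave front sets of representations of Lie groups}, in: Automorphic forms, representation theory and arithmetic (Bombay, 1979), Tata Inst. Fund. Res., 1981, 117--140.

\bibitem[Ho89]{Howe89} R. Howe, \emph{Transcending classical invariant theory}, J. Amer. Math. Soc. \textbf{2} (1989), 535--552.

\bibitem[KN]{KN} G. Kempf and L. Ness, \emph{The length of vectors in representation spaces}, in: Algebraic geometry (Copenhagen, 1978), Lecture Notes in Math. 732, Springer, 1979, 233--243.

\bibitem[KP79]{KP79} H. Kraft and C. Procesi, \emph{Closures of conjugacy classes of matrices are normal}, Invent. Math. \textbf{53} (1979), 227--247.

\bibitem[KP82]{KP82} H. Kraft and C. Procesi, \emph{On the geometry of conjugacy classes in classical groups}, Comment. Math. Helv. \textbf{57} (1982), 539--602.

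\bibitem[LM]{LM} H. Y. Loke and J.-J. Ma, \emph{Invariants and $K$-spectrums of local theta lifts}, Compos. Math. \textbf{151} (2015), 179--206.

\bibitem[MPP1]{MPP} M. McKee, A. Pasquale and T. Przebinda, \emph{The wave front set correspondence for dual pairs with one member compact}, arXiv:2108.10545.

\bibitem[MPP2]{MPP21} M. McKee, A. Pasquale and T. Przebinda, \emph{Symmetry breaking operators for dual pairs with one member compact}, arXiv:2107.09348.

\bibitem[MPP3]{MPP15} M. McKee, A. Pasquale and T. Przebinda, \emph{Semisimple orbital integrals on the symplectic space for a real reductive dual pair}, arXiv:1112.0479.

\bibitem[NV]{NV} P. D. Nelson and A. Venkatesh, \emph{The orbit method and analysis of automorphic forms}, Acta Math. \textbf{226} (2021), 1--209.

\bibitem[NOTYK]{NOTYK} K. Nishiyama, H. Ochiai, K. Taniguchi, H. Yamashita and S. Kato, \emph{Nilpotent orbits, associated cycles and Whittaker models for highest weight representations}, Ast\'erisque \textbf{273} (2001).

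\bibitem[Pr93]{P93} T. Przebinda, \emph{Characters, dual pairs, and unitary representations}, Duke Math. J. \textbf{69} (1993), 547--592.

\bibitem[Pr18]{P18} T. Przebinda, \emph{The character and the wave front set correspondence in the stable range}, J. Funct. Anal. \textbf{274} (2018), 1284--1305.

\bibitem[Wa]{Wallach} N. R. Wallach, \emph{Real reductive groups I, II}, Academic Press, 1988 and 1992.

\bibitem[Zw]{Zworski} M. Zworski, \emph{Semiclassical analysis}, Grad. Stud. Math. 138, Amer. Math. Soc., 2012.

\end{thebibliography}

\end{document}
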